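\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathcal{T}}

\begin{document}
\title{On the number of infinite clusters in finitely dependent planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klausen and Kravitz asked whether every stationary $k$-dependent bond percolation on $\Z^2$ with non-trivial edge marginals has at most one infinite cluster. We show that the answer is no, and that the largest possible number of infinite clusters is of order $k$. Apart from two deterministic configurations, such a process has at most $k+2$ infinite clusters, and at most one in a half-plane. Conversely, every finite number $N$ is attained with $k=O(N)$. The upper bound rests on placing one infinite cluster in an independent copy of the process. The examples are built from finitely dependent colorings.
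\end{abstract}

\maketitle

\section{Introduction}
\label{intSec}
Bernoulli percolation on $\Z^d$ has at most one infinite cluster~\cite{AKN}. This fact extends to dependent models under two kinds of hypotheses. Burton and Keane~\cite{BK89} proved it for all stationary processes of finite energy, and Gandolfi, Keane and Russo~\cite{GKR} proved it in the plane under positive association together with symmetry and ergodicity assumptions. For general stationary planar processes uniqueness fails, and the possible arrangements of infinite clusters are described in~\cite{BK91}.

A third standard way of relaxing independence is finite dependence. Finitely dependent processes arise in most renormalization arguments, and they can be compared with product measures when their marginals are close to $0$ or $1$, see~\cite{LSS}. In general they have neither finite energy nor positive association. In their work on non-coexistence in the half-plane, Klausen and Kravitz give finitely dependent examples in which an infinite cluster coexists with an infinite dual cluster. They ask~\cite[Question 5.3]{KK} whether every translation-invariant $k$-dependent percolation on $\Z^2$ with edge marginals in $(0,1)$ has at most one infinite cluster. We answer this question in the negative and determine what is true instead: the number of infinite clusters is always finite, it can take any finite value, and its maximum grows linearly in $k$.

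The proof in~\cite{BK89} has two steps. A counting argument shows that no cluster has three ends, and a local modification produces such a cluster if there are too many infinite ones. The first step needs only stationarity. In the plane it implies that the infinite clusters are linearly ordered, each separating those before it from those after it~\cite{BK91}. The second step is not available without finite energy.

We replace it by a comparison with an independent sample. Given the cluster $C$ of the origin, the clusters that stay at distance at least $k+2$ from $C$ have the same law as the clusters of an independent copy that do so. If there are many infinite clusters, then the linear order keeps some of them far from $C$. In the independent copy this is hard to achieve, because every event of positive probability occurs at infinitely many places along $C$. When the order has a first or last element, this gives the bound $k+2$ quickly. When it is doubly infinite, the position in the order must stay within bounded distance of a linear function, and an eigenvalue argument leaves only the partition of $\Z^2$ into parallel lines.

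For the examples, we construct a finitely dependent tree whose branches are separated by wide corridors, and we take as clusters the level sets of the distance to this tree. Using a tree and its dual to obtain coexisting infinite clusters is a known device, see~\cite{HM,KK}, and the shelves from which our tree is made resemble the umbrellas of~\cite{BZZ}. Here the point is to obtain corridors of width $n$ with a range of dependence of order $n$ and with invariance under all translations. For this we use the finitely dependent coloring of Holroyd and Liggett~\cite{HL}.

Section~\ref{defSec} contains the definitions and the main result, Theorem~\ref{mainThm}. In Section~\ref{auxSec}, we state three auxiliary propositions and deduce uniqueness in the half-plane from the upper bound. The upper bound is proved in Section~\ref{upperSec} and the examples are constructed in Section~\ref{exSec}. The auxiliary propositions are proved in Section~\ref{proofSec}, and Section~\ref{extSec} lists some remaining questions.

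\section{Definitions and statement of main result}
\label{defSec}
A \emph{percolation} is a random map $\omega$ from the nearest-neighbor edges of $\Z^2$ to $\{0,1\}$, where $1$ means open and $0$ means closed. A \emph{cluster} is the vertex set of a component of the graph of open edges, and $C(x)$ denotes the cluster of $x$. \emph{Dual clusters} are defined in the same way on the faces of $\Z^2$, two faces being joined if they share a closed edge. We write $o$ for the origin, $e_1,e_2$ for the unit vectors and $\tau_x$ for the shift that moves $x$ to $o$. The percolation is \emph{stationary} if its law is invariant under all $\tau_x$, $x\in\Z^2$. Unless stated otherwise, paths, connectedness and distances refer to the graph $\Z^2$. The distance induced by $|\cdot|_\infty$ is called the \emph{sup-distance}.

\begin{definition}
Let $k\ge1$. A percolation is \emph{$k$-dependent} if its restrictions to two sets of edges are independent whenever the endpoints of the first set are at distance at least $k$ from those of the second. It is \emph{finitely dependent} if it is $k$-dependent for some $k$.
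\end{definition}

The other usual conventions change $k$ by at most a constant factor. There are two trivial stationary $1$-dependent percolations with infinitely many infinite clusters: the open edges are exactly the horizontal ones, or exactly the vertical ones. We call these two percolations \emph{striped}. A percolation with edge marginals in $(0,1)$ is not striped.

\begin{theorem}
\label{mainThm}
There is a constant $c<\infty$ such that the following holds.
\begin{enumerate}
\item Let $\omega$ be a stationary $k$-dependent percolation that is not striped. With probability $1$, it has at most $k+2$ infinite clusters, and any two of them are at distance at most $k+1$.
\item For every $N\ge2$ there is a stationary $cN$-dependent percolation with edge marginals in $(0,1)$ that, with probability $1$, has exactly $N$ clusters, all of them infinite.
\end{enumerate}
\end{theorem}

Although uniqueness fails in the plane, it does hold in the half-plane.

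\begin{corollary}
\label{halfCor}
Let $\omega$ be a stationary finitely dependent percolation that is not striped. With probability $1$, its restriction to $\Z\times\{0,1,2,\ldots\}$ has at most one infinite cluster.
\end{corollary}

Applying the corollary to the reflected process gives the same statement for the lower half-plane.

\section{Statement of auxiliary results and uniqueness in the half-plane}
\label{auxSec}
We start with two elementary observations. By approximation with cylinder events, a stationary finitely dependent percolation is mixing, that is, $\P(\omega\in A,\ \tau_x\omega\in B)\to\P(\omega\in A)\P(\omega\in B)$ as $|x|\to\infty$ for all measurable $A,B$. In particular, it is ergodic.

\begin{lemma}
\label{chanceLem}
Let $\omega$ be stationary and finitely dependent, let $\P(\omega\in A)>0$, and let $F\subset\Z^2$ be infinite and deterministic. Then a.s.\ $\tau_x\omega\in A$ for infinitely many $x\in F$.
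\end{lemma}
\begin{proof}
By mixing, we can choose distinct $x_1,x_2,\ldots\in F$ such that the indicators $I_j$ of the events $\{\tau_{x_j}\omega\in A\}$ satisfy $|\mathrm{Cov}(I_i,I_j)|\le2^{-j}$ for $i<j$. Then $n^{-1}\sum_{j\le n}I_j$ converges to $\P(\omega\in A)$ in $L^2$, hence a.s.\ along a subsequence.
\end{proof}

\begin{lemma}
\label{recLem}
Let $\omega$ be stationary and suppose that it has a.s.\ at most $N<\infty$ infinite clusters. Then, with probability $1$, for every $w\in\Z^2\setminus\{o\}$ and every $x$ in an infinite cluster there is $n\ge1$ with $x+nw\in C(x)$.
\end{lemma}
\begin{proof}
Fix $w$. The set of vertices $x$ for which the conclusion fails is stationary and has at most $N$ points in $\Z w$. So it contains any given vertex with probability $0$.
\end{proof}

Next, we state the three propositions on which the proof is based. Their proofs are given in Section~\ref{proofSec}.

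The first describes the arrangement of the infinite clusters. A cluster has \emph{three ends} if deleting some finite set of vertices from it leaves at least three infinite open components. We use the following known fact, see~\cite{BK89,BLPS}.
\begin{equation}
\label{endsEq}
\text{In a stationary percolation on $\Z^2$, a.s.\ no cluster has three ends.}
\end{equation}
Let $\T$ be the graph whose vertices are the clusters and the dual clusters of $\omega$, where a cluster is adjacent to a dual cluster if a vertex of the former is a corner of a face of the latter. The following is a bond version of the description in~\cite{BK91}.

\begin{proposition}
\label{spineProp}
The graph $\T$ is a tree. If $\omega$ is stationary, then a.s.\ the infinite clusters and infinite dual clusters, if there are any, form a finite, one-sided infinite or two-sided infinite path in $\T$.
\end{proposition}

We call this path the \emph{spine}. Label its vertices by consecutive integers so that the clusters get even labels and the dual clusters odd ones, and let $C_i$ be the cluster with label $2i$. For $x\in\Z^2$, let $H(x)$ be the label of the spine vertex closest to $C(x)$ in $\T$. The function $H$ is determined up to its sign and an even additive constant. Neighboring vertices are corners of a common face. Hence a path $x_0,\ldots,x_n$ in $\Z^2$ gives a walk of length $2n$ in $\T$, in which the clusters $C(x_0),\ldots,C(x_n)$ alternate with dual clusters. This has two consequences.
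\begin{enumerate}
\item[(H1)] $H$ is constant on clusters and changes by at most $2$ along an edge. In particular, $C_i$ and $C_j$ are at distance at least $|i-j|$.
\item[(H2)] If a connected set avoids $C_i$ and contains a vertex with $H>2i$, then $H>2i$ on the whole set. The same holds with $<$ in place of $>$.
\end{enumerate}

The second proposition is the comparison with an independent copy. For $A\subset\Z^2$, call a cluster \emph{far from $A$} if its distance from $A$ is at least $k+2$, and let $\Phi_A(\omega)$ be the family of infinite clusters of $\omega$ that are far from $A$.

\begin{proposition}
\label{copyProp}
Let $\omega$ be $k$-dependent, let $\omega'$ be an independent copy of $\omega$, and let $C$ be the cluster of $o$ in $\omega$. Then $(C,\Phi_C(\omega))$ and $(C,\Phi_C(\omega'))$ have the same law.
\end{proposition}

The third proposition provides the scaffold for the examples. A random subset of $\Z^2$, possibly with colors on its points, has \emph{range $r$} if its restrictions to any two sets at sup-distance greater than $r$ are independent. A set is \emph{$m$-separated} if its points are at mutual sup-distance at least $m$.

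\begin{proposition}
\label{netProp}
There are constants $c_1,q<\infty$ such that for every $m\in\{1,2,4,8,\ldots\}$ there is a stationary random set $S\subset\Z^2$, colored with $q$ colors and of range $c_1m$, with the following properties.
\begin{enumerate}
\item $S$ is $m$-separated, and every vertex of $\Z^2$ is within sup-distance $2m$ of $S$.
\item Distinct points of $S$ within sup-distance $12m$ of each other have different colors.
\end{enumerate}
\end{proposition}

We end the section by deriving the half-plane statement.

\begin{proof}[Proof of Corollary~\ref{halfCor} assuming Theorem~\ref{mainThm}(1)]
Call the infinite clusters of the restricted configuration \emph{upper clusters}. Every upper cluster meets the axis $\Z\times\{0\}$. Indeed, otherwise it would be an infinite cluster of $\omega$ contained in the half-plane, contradicting Lemma~\ref{recLem} with $w=-e_2$.

Let $B$ be the set of points of the axis that lie in upper clusters. If two points of $B$ are joined by an open path in the half-plane, then every infinite path in the half-plane that starts on the axis between them meets this path. So every upper cluster meets $B$ in a set of consecutive elements of $B$.

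Suppose that there are two upper clusters with positive probability. Then, with positive probability, $o\in B$ and the next element of $B$ lies in a different upper cluster. By Lemma~\ref{chanceLem}, such changes a.s.\ occur infinitely often in both directions along the axis. Hence there are infinitely many upper clusters, and each meets the axis in a finite set. By Theorem~\ref{mainThm}(1), three of them belong to the same cluster of $\omega$. Deleting their points on the axis shows that this cluster has three ends, contradicting~\eqref{endsEq}.
\end{proof}

\section{The upper bound}
\label{upperSec}
In this section we prove Theorem~\ref{mainThm}(1). Let $\omega$ be stationary and $k$-dependent. By ergodicity, the number $N$ of infinite clusters is a.s.\ constant, and we may assume that $2\le N\le\infty$. Likewise, the spine is a.s.\ finite, a.s.\ one-sided infinite, or a.s.\ two-sided infinite. Throughout, $C$ is the cluster of $o$ in $\omega$, which is infinite with positive probability, and $\omega'$ is an independent copy of $\omega$.

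For a finite spine we need the universal chord theorem of L\'evy and Hopf, see~\cite{Hopf}: if a compact connected subset of $\R^2$ contains two points with difference $nw$, where $n\ge1$ is an integer, then it contains two points with difference $w$.

\begin{lemma}
\label{chordLem}
If $N<\infty$, then a.s.\ $A\cap(A-w)$ is infinite for every infinite cluster $A$ and every $w\in\Z^2\setminus\{o\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{recLem}, $A$ contains an open path from some $x$ to $x+nw$ with $n\ge1$. Viewed as a union of closed unit segments, this path contains two points with difference $w$. Since $w\in\Z^2$, either both points are vertices, or they lie in the interiors of two edges of the path that differ by $w$. In both cases $A\cap(A-w)\ne\emptyset$.

Now consider the union of those sets $A\cap(A-w)$ that are finite, where $A$ ranges over the $N$ infinite clusters. It is a finite stationary random set, so it is a.s.\ empty.
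\end{proof}

\begin{lemma}
\label{endLem}
If the spine is not two-sided infinite, then a.s.\ any two infinite clusters are at distance at most $k+1$, and $N\le k+2$.
\end{lemma}
\begin{proof}
We claim that, a.s.\ on $\{|C|=\infty\}$, the set $C$ meets every infinite cluster of $\omega'$. We condition on $\omega$, so that $C$ is a fixed infinite connected set.

Suppose first that the spine is one-sided infinite, and number the infinite clusters starting from its endpoint. This numbering commutes with translations. Hence, for each $i$, the origin belongs to the $i$th infinite cluster with positive probability. Lemma~\ref{chanceLem}, applied to $\omega'$ and $F=C$, gives the claim.

Suppose next that the spine is finite, and call the first and the last infinite cluster on it \emph{extreme}. By stationarity, there is $w\ne o$ such that, with positive probability, $o$ lies in one extreme cluster and $w$ in the other. By Lemma~\ref{chordLem}, we may apply Lemma~\ref{chanceLem} to $\omega'$ and $F=C\cap(C-w)$. It follows that $C$ meets both extreme clusters of $\omega'$. By (H2), it also meets all infinite clusters between them. This proves the claim.

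Thus $\Phi_C(\omega')=\emptyset$ a.s.\ on $\{|C|=\infty\}$, and by Proposition~\ref{copyProp} the same holds for $\Phi_C(\omega)$. By stationarity, any two infinite clusters of $\omega$ are at distance at most $k+1$. Finally, (H1) gives $N\le k+2$.
\end{proof}

If the spine is two-sided infinite, then the infinite clusters need not have a numbering that commutes with translations, and they might have density $0$. In this case we work with
\[
D(x,y)=|H(x)-H(y)|,
\]
which does not depend on the labeling and is covariant under translations. We first show that $D$ is deterministic up to a bounded error.

\begin{lemma}
\label{rigidLem}
If the spine is two-sided infinite, then there is a deterministic $K<\infty$ such that a.s.
\begin{equation}
\label{rigidEq}
|D(x,y)-D(x+a,y+a)|\le2K\qquad\text{for all }x,y,a\in\Z^2.
\end{equation}
\end{lemma}
\begin{proof}
On $\{|C|=\infty\}$, label the spine so that $C=C_0$, and put $B_\pm=C_{\pm(k+2)}$. By (H1), these are two distinct members of $\Phi_C(\omega)$. They have the following property.
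\begin{equation}
\label{betweenEq}
\text{Some path from $C$ to $B_+$ avoids $B_-$, and some path from $C$ to $B_-$ avoids $B_+$.}
\end{equation}
Indeed, by (H2), the part of any path from $C$ to $B_\pm$ after its last visit to $C$ avoids $B_\mp$.

Property~\eqref{betweenEq} refers only to the three vertex sets. By Proposition~\ref{copyProp}, a.s.\ on $\{|C|=\infty\}$ the family $\Phi_C(\omega')$ also has two distinct members $B'_-,B'_+$ satisfying~\eqref{betweenEq}. Let $H'$ be the function $H$ for $\omega'$, with its sign chosen so that $H'(B'_-)<H'(B'_+)$. Applying (H2) to $\omega'$ shows that
\[
H'(B'_-)<H'(x)<H'(B'_+)\qquad\text{for all }x\in C.
\]
Since $C$ and $\omega'$ are independent, Fubini's theorem yields a deterministic infinite connected set $A$ on which $H$ is a.s.\ bounded. Choose $K$ such that
\begin{equation}
\label{posEq}
\P\big(D(x,y)\le K\text{ for all }x,y\in A\big)>0.
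\end{equation}

Let $W$ be the set of $w\in\Z^2$ for which $A\cap(A-w)$ is infinite. For every $r\ge1$, each point of $A$ is at distance exactly $r$ from another point of $A$. By the pigeonhole principle, $W$ contains a vector of length $r$, so $W$ is unbounded.

Let $w\in W$. If $\P(D(o,w)>K)>0$, then by Lemma~\ref{chanceLem} there is a.s.\ some $x\in A\cap(A-w)$ with $D(x,x+w)>K$, contradicting~\eqref{posEq}. Therefore a.s.\ $D(x,x+w)\le K$ for all $x\in\Z^2$ and $w\in W$. By the triangle inequality,
\[
|D(o,z)-D(w,w+z)|\le2K\qquad\text{for all }z\in\Z^2\text{ and }w\in W.
\]
Fix $z$, and let $u,v$ be two values that $D(o,z)$ takes with positive probability. By mixing, the event $\{D(o,z)=u,\ D(w,w+z)=v\}$ has positive probability for all sufficiently long $w\in W$. Hence $|u-v|\le2K$. Since $D(x,y)$ and $D(x+a,y+a)$ both have the law of $D(o,y-x)$, this proves~\eqref{rigidEq}.
\end{proof}

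The next proof ends with a classical argument from ergodic theory: an integer-valued cocycle of bounded discrepancy gives rise to an eigenfunction, see for instance~\cite{Halasz}.

\begin{lemma}
\label{stripeLem}
If the spine is two-sided infinite, then $\omega$ is striped.
\end{lemma}
\begin{proof}
Fix $x,a\in\Z^2$. As $H$ is unbounded above and satisfies (H1), there is $z$ such that both $H(z)$ and $H(z+a)$ exceed the values of $H$ at $o$, $a$, $x$ and $x+a$. For $y\in\{o,x\}$, inequality~\eqref{rigidEq} applied to the pair $(y,z)$ reads
\[
\big|\big(H(y+a)-H(y)\big)-\big(H(z+a)-H(z)\big)\big|\le2K.
\]
Hence $f=H-H(o)$ satisfies $|f(x+a)-f(x)-f(a)|\le4K$ for all $x,a$. In particular, $|2^{-j-1}f(2^{j+1}x)-2^{-j}f(2^jx)|\le 2^{-j-1}\cdot4K$. So the limit $\lambda(x)=\lim_j2^{-j}f(2^jx)$ exists, it is additive in $x$, and
\begin{equation}
\label{linEq}
|H(x)-H(o)-\lambda(x)|\le4K\qquad\text{for all }x\in\Z^2.
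\end{equation}
Since $H$ is unbounded, $\lambda\ne0$. The pair $\{\lambda,-\lambda\}$ is a translation-invariant function of $\omega$, and hence deterministic. We fix one of its elements as $\lambda$ and choose the sign of $H$ so that~\eqref{linEq} holds. Then $H$ is determined up to an even constant, so the increments of
\[
h=\lfloor H/2\rfloor
\]
are well defined and covariant under translations. By (H1), $h$ is constant on clusters and changes by at most $1$ along an edge.

Put
\[
g(x)=\sup_{y\in\Z^2}\Big(h(y)-h(x)-\frac{\lambda(y-x)}2\Big).
\]
By~\eqref{linEq}, $0\le g\le4K+1$. Moreover, $g(x)$ is $g(o)$ evaluated at $\tau_x\omega$, and
\begin{equation}
\label{cobEq}
h(x)-h(o)=\frac{\lambda(x)}2+g(o)-g(x).
\end{equation}
Choose $e\in\{e_1,e_2\}$ with $\lambda(e)\ne0$. Since $h$ is integer-valued, \eqref{cobEq} gives
\[
\E\big[\exp(2\pi\mathrm{i}\,g(ne))\exp(-2\pi\mathrm{i}\,g(o))\big]=\exp(\pi\mathrm{i}\,n\lambda(e))\qquad\text{for all }n\ge1.
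\]
By mixing, the left-hand side converges as $n\to\infty$. Hence $\lambda(e)/2$ is a non-zero integer. Taking expectations in~\eqref{cobEq} gives $\E[h(e)-h(o)]=\lambda(e)/2$. As $|h(e)-h(o)|\le1$, it follows that $h(e)\ne h(o)$ a.s. So all edges parallel to $e$ are a.s.\ closed.

Every infinite cluster therefore contains an open half-line perpendicular to $e$. If edges in that direction were closed with positive probability, then by Lemma~\ref{chanceLem} there would be no such half-line. Hence they are all open, and $\omega$ is striped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}(1)]
Since $\omega$ is not striped, Lemma~\ref{stripeLem} shows that the spine is not two-sided infinite. Now apply Lemma~\ref{endLem}.
\end{proof}

\section{Examples with many infinite clusters}
\label{exSec}
In this section we prove Theorem~\ref{mainThm}(2). Put $n=N-1\ge1$, let $m$ be the smallest power of $2$ with $m\ge25000\,n$, and let $S$ be the colored set from Proposition~\ref{netProp}. Call two distinct points of $S$ \emph{close} if their sup-distance is at most $12m$. As $S$ is $m$-separated, each of its points is close to fewer than $25^2$ others.

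We first move the points into general position. To each $s=(s_1,s_2)\in S$ we assign an offset $t_s\in\{0,\ldots,m-1\}$, and we put $(x_s,y_s)=(s_1+t_s,s_2+t_s)$. We require that, whenever $s$ and $s'$ are close,
\begin{equation}
\label{genEq}
|y_s-y_{s'}|\ge2n\qquad\text{and}\qquad|x_s\pm4m-x_{s'}|\ge2n\quad\text{for both signs}.
\end{equation}
This condition is symmetric in $s$ and $s'$. We assign the offsets one color at a time, each point taking the smallest value compatible with the offsets already assigned. Points of the same color are not close. An offset already assigned to a close point excludes fewer than $12n$ values, and $25^2\cdot12n<m$. So a compatible value always exists.

The \emph{shelf} of $s$ is the horizontal segment $\{(u,y_s)\in\Z^2:|u-x_s|\le4m\}$. The \emph{stem} of $s$ is the vertical segment of lattice points that starts at $(x_s,y_s)$, goes upwards, and ends at the first higher point that lies on a shelf. There is $s'\in S$ within sup-distance $2m$ of $(x_s,y_s+4m)$, and its shelf passes above $(x_s,y_s)$ at a height between $y_s+2m$ and $y_s+7m$. So stems have length at most $7m$. Consequently, the shelf and the stem of $s$ lie within horizontal distance $5m$ and vertical distance $8m$ of $s$. In particular, the stem of $s$ ends on the shelf of a point close to $s$, and by~\eqref{genEq} it has length at least $2n$.

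Let $T\subset\Z^2$ be the union of all shelves and stems, let $\rho(z)$ be the sup-distance from $z$ to $T$, and put
\[
U_j=\{z\in\Z^2:\rho(z)\ge j\},\qquad1\le j\le n.
\]
The next lemma shows that one can walk along the top of a shelf, on either side of its stem, without leaving $U_j$.

\begin{lemma}
\label{ledgeLem}
Let $s\in S$, $1\le j\le n$ and $u\in\Z$ with $j\le|u-x_s|\le4m+j$. Then $z=(u,y_s+j)$ belongs to $U_j$.
\end{lemma}
\begin{proof}
The shelf and the stem of $s$ are at sup-distance at least $j$ from $z$. Suppose that the shelf or the stem of some $s'\ne s$ contains a point $p$ with $|p-z|_\infty<j$. Then $|s-s'|_\infty\le10m+2n$, so $s'$ is close to $s$. Moreover,
\[
y_s<p_2<y_s+2n\qquad\text{and}\qquad|p_1-x_s|<4m+2n.
\]
By~\eqref{genEq}, we have $p_2\ne y_{s'}$, so $p$ lies on the stem of $s'$. Hence $x_{s'}=p_1$ and $y_{s'}<p_2$, and~\eqref{genEq} gives $|x_{s'}-x_s|<4m$ and $y_{s'}<y_s$. But then the stem of $s'$ starts below the shelf of $s$, so it ends at height at most $y_s$. This contradicts $p_2>y_s$.
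\end{proof}

\begin{lemma}
\label{fallLem}
From every point of $T$ there is a path in $T$ whose height tends to $+\infty$. For $1\le j\le n$, from every point of $U_j$ there is a path in $U_j$ whose height tends to $-\infty$.
\end{lemma}
\begin{proof}
In $T$, we follow a stem up to a shelf, walk to the center of that shelf, follow its stem, and so on.

Call $z\in U_j$ \emph{blocked} if $z-e_2\notin U_j$. If $z$ is blocked, then there is $p\in T$ with $|p_1-z_1|<j$ and $p_2=z_2-j$. Since $z\in U_j$, we have $p+e_2\notin T$. So $p$ lies on a shelf, say that of $s$, and
\begin{equation}
\label{blockEq}
z_2=y_s+j,\qquad|z_1-x_s|<4m+j.
\end{equation}
The stem of $s$ contains $(x_s,y_s+j)$, so $|z_1-x_s|\ge j$. By Lemma~\ref{ledgeLem}, we can walk horizontally in $U_j$, away from this stem, until we reach a point $z'$ with $|z'_1-x_s|=4m+j$.

The point $z'$ is not blocked. Otherwise it would satisfy~\eqref{blockEq} for some $s'$. This $s'$ would be distinct from $s$ and close to it, with $y_{s'}=y_s$, contradicting~\eqref{genEq}. Thus from every point of $U_j$ we can reach a point one unit lower by a path in $U_j$ that never goes up. Iterating proves the lemma.
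\end{proof}

The offset $t_s$ is determined by the colored set $S$ within sup-distance $12mq$ of $s$. Hence $\min\{\rho(z),n\}$ is determined by the colored set within sup-distance $(12q+9)m$ of $z$, by a rule that commutes with translations. So the field $\min\{\rho,n\}$ is stationary, and its range of dependence is at most an absolute constant times $N$.

\begin{lemma}
\label{connLem}
With probability $1$, each of the $N$ sets
\[
T,\quad\{\rho=1\},\quad\ldots,\quad\{\rho=n-1\},\quad U_n
\]
is infinite and connected.
\end{lemma}
\begin{proof}
By Lemma~\ref{ledgeLem}, $U_n\ne\emptyset$. As $\rho$ changes by at most $1$ along an edge, all $N$ sets are non-empty. Being stationary, they are infinite.

Let $V$ be one of $T,U_1,\ldots,U_n$, and declare an edge open if both its endpoints lie in $V$. This percolation is stationary and finitely dependent. It is not striped, because if all edges in one direction are open, then $V=\Z^2$ and all edges are open. By Lemma~\ref{fallLem}, every component of $T$ contains an infinite path in the upper half-plane, and every component of $U_j$ contains one in the lower half-plane. Corollary~\ref{halfCor} now shows that $T,U_1,\ldots,U_n$ are connected.

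For the intermediate levels we use the parity argument for boundary connectivity from~\cite{TimarB}. Fix $1\le j<n$ and put $U=U_j$ and $U^c=\Z^2\setminus U$. The set $U^c$ is a union of squares centered at the points of $T$, so it is connected. The set $L=\{\rho=j\}$ consists of the vertices of $U$ that share a face with a vertex of $U^c$. Call an edge \emph{mixed} if it joins $U$ to $U^c$.

No face has two opposite corners in $U$ and the other two in $U^c$. Indeed, a simple path in $U$ between the first two corners, closed up by the diagonal, would separate the other two. Hence, in a face with corners in both sets, the corners in $U$ form a connected subset of $L$ that contains an endpoint of a mixed edge.

For a component $L'$ of $L$, let $E(L')$ be the set of mixed edges with an endpoint in $L'$. By the previous paragraph, $E(L')$ is non-empty and contains either all or none of the mixed edges of any given face. So every face has an even number of edges in $E(L')$, and therefore so does every cycle of $\Z^2$. Suppose that $L$ has a second component $L''$. As $U$ and $U^c$ are connected, there is a cycle with exactly two mixed edges, one in $E(L')$ and one in $E(L'')$. This is a contradiction, so $L$ is connected.
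\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}(2)]
Declare an edge open if $\min\{\rho,n\}$ takes the same value at its two endpoints. This percolation is stationary and $cN$-dependent for an absolute constant $c$. By Lemma~\ref{connLem}, it has exactly $N$ clusters, all infinite.

Shelves contain open horizontal edges and stems contain open vertical edges. By Lemma~\ref{ledgeLem}, the vertex $(x_s+1,y_s+1)$ is not in $T$, whereas its left and lower neighbors are. So there are also closed edges in both directions. By stationarity, all edge marginals lie in $(0,1)$.
\end{proof}

\section{Proofs of auxiliary results}
\label{proofSec}

\subsection{Proof of Proposition~\ref{spineProp}}
Draw the usual interfaces between clusters and dual clusters on the medial lattice, with rounded corners. They form a locally finite family of disjoint simple curves, each of which is closed or tends to infinity in both directions. Every component of their complement contains exactly one cluster or dual cluster and lies within bounded distance of it. Two components border a common curve exactly when the corresponding vertices of $\T$ are adjacent. Since the plane is connected and each curve separates it, $\T$ is a tree.

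A bounded region does not separate two unbounded connected sets. So the path in $\T$ between two infinite members contains no finite member, and the infinite members form a subtree. It remains to show that this subtree has no vertex of degree at least $3$.

Suppose that an infinite cluster $A$ is adjacent to three infinite dual clusters. Choose a square $Q$ that meets all three, and in each of them a simple infinite dual-open path that starts at the boundary of $Q$ and then stays outside. These disjoint paths cut the exterior of $Q$ into three sectors, and no open edge crosses them.

Each sector contains infinitely many vertices of $A$. Otherwise, its two bounding paths could be joined, far from $Q$, by a curve that avoids the region of $A$, although $A$ separates the two dual clusters in $\T$. Deleting finitely many vertices from $A$ leaves finitely many open components. So, after deleting the vertices in and next to $Q$, each sector contains an infinite one. Thus $A$ has three ends, which is excluded by~\eqref{endsEq}. The dual configuration is also a stationary percolation, so the same argument applies with the roles of clusters and dual clusters exchanged.\qed

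\subsection{Proof of Proposition~\ref{copyProp}}
As is customary for Bernoulli percolation, we condition on the value of a finite cluster. For $A\subset\Z^2$, let $E_A$ be the set of edges with both endpoints at distance at least $k+1$ from $A$. Let $\omega^A$ be the configuration that agrees with $\omega$ on $E_A$ and in which all other edges are closed.

Let $C_R$ be the cluster of $o$ in the restriction of $\omega$ to $[-R,R]^2$. The event $\{C_R=A\}$ depends only on edges with an endpoint in $A$. The endpoints of these edges are at distance at least $k$ from the endpoints of edges in $E_A$. So the event is independent of $\omega^A$, and for every measurable set $B$ of configurations,
\[
\P(C_R=A,\ \omega^A\in B)=\P(C_R=A)\,\P(\omega^A\in B)=\P(C_R=A,\ (\omega')^A\in B).
\]
Hence $(C_R,\omega^{C_R})$ and $(C_R,(\omega')^{C_R})$ have the same law.

As $R\to\infty$, the set $C_R$ increases to $C$. Whether a given edge belongs to $E_A$ depends only on the intersection of $A$ with a finite set. So both pairs converge coordinatewise, and $(C,\omega^C)$ has the same law as $(C,(\omega')^C)$.

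Finally, every edge at a vertex whose distance from $A$ is at least $k+2$ belongs to $E_A$. Therefore $\omega$ and $\omega^A$ have the same clusters far from $A$, that is, $\Phi_A(\omega)=\Phi_A(\omega^A)$. The proposition follows.\qed

\subsection{Proof of Proposition~\ref{netProp}}
Holroyd and Liggett~\cite{HL} constructed a stationary random proper $4$-coloring of $\Z$ whose restrictions to any two sets at distance greater than $1$ are independent. Colorings are turned into nets by a greedy procedure in~\cite{HL,HSW}, and finitely dependent colorings of general bounded-degree graphs are reduced to the case of paths in~\cite{Akbari,TimarC}. We combine these two ideas and double the scale repeatedly, which keeps the range linear in $m$.

\begin{lemma}
\label{colLem}
Let $m,\ell\ge1$ be integers, and let $S$ be a stationary $m$-separated random set of range $r$. Then $S$ can be colored, with a number of colors depending only on $\ell$, so that the colored set is stationary and has range $r+2\ell m$, and distinct points within sup-distance $\ell m$ have different colors.
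\end{lemma}
\begin{proof}
Join distinct points of $S$ within sup-distance $\ell m$, and orient every edge towards its lexicographically larger endpoint. All degrees are at most $\Delta=(2\ell+1)^2$. Give the edge from $x$ to $y$ the \emph{type} $(i,j)$ if, in lexicographic order, $y$ is the $i$th out-neighbor of $x$ and $x$ is the $j$th in-neighbor of $y$. The edges of a given type partition $S$ into directed paths, which may be infinite or consist of a single point.

Conditionally on $S$, independently for every type and every path, color the path according to the restriction of the Holroyd--Liggett coloring to an interval of $\Z$ of the same order type. By stationarity, the choice of the interval does not matter. The color of a point of $S$ is the list of its $\Delta^2$ colors. Adjacent points receive different lists, and the colored set is stationary.

Let $A\subset\Z^2$ be finite. For each type, split $S\cap A$ into maximal runs of consecutive points of a path. Given $S$, the colorings of all these runs are independent, and the law of each depends only on the length of the run. The runs are determined by the points of $S$ within sup-distance $\ell m$ of $A$. So the conditional law of the colored set on $A$ depends only on these points.

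Now let $A$ and $B$ be finite sets at sup-distance greater than $r+2\ell m$. No run of $S\cap(A\cup B)$ meets both sets, so the restrictions to $A$ and $B$ are conditionally independent given $S$. Their conditional laws are functions of two independent parts of $S$. Hence the restrictions are independent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{netProp}]
Let $q_0$ be the number of colors in Lemma~\ref{colLem} for $\ell=2$, and put $c_0=4+4q_0$. For $m=1,2,4,\ldots$ we construct a stationary $m$-separated set $S_m$ of range $c_0m$ such that every vertex is within sup-distance $2m$ of $S_m$. We start with $S_1=\Z^2$.

Given $S_m$, color it by Lemma~\ref{colLem} with $\ell=2$. Go through the colors in a fixed order, and keep a point if no point kept earlier is at sup-distance less than $2m$ from it. Let $S_{2m}$ be the set of points kept. It is stationary. It is $2m$-separated, because points of the same color are more than $2m$ apart. Every point of $S_m$ is within sup-distance $2m$ of $S_{2m}$, so every vertex is within sup-distance $4m$ of it. Whether a point is kept depends only on the colored set within sup-distance $2mq_0$ of that point. Hence $S_{2m}$ has range
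\[
c_0m+4m+4mq_0=c_0\cdot2m.
\]
This completes the induction. A final application of Lemma~\ref{colLem} to $S_m$, with $\ell=12$, gives the proposition with $c_1=c_0+24$.
\end{proof}

\section{Possible extensions}
\label{extSec}
Theorem~\ref{mainThm} determines the largest possible number of infinite clusters up to a constant factor. Our constant $c$ is very large, and we do not know the smallest $k$ for which uniqueness fails. In particular, for $1$-dependent percolation the theorem gives at most three infinite clusters, and we have no example with more than one.

The examples of Section~\ref{exSec} single out a direction, since the tree grows upwards and the corridors run downwards. We do not know whether a stationary finitely dependent percolation that is also invariant under the rotations and reflections of $\Z^2$ can have two infinite clusters. The examples also rely on the coloring of~\cite{HL}, which is not a finite-range function of independent variables. So they leave open whether uniqueness holds for such block factors.

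Finally, Proposition~\ref{copyProp} and its proof are valid in every dimension, but the upper bound is a planar phenomenon. Independent supercritical Bernoulli percolations in the horizontal planes of $\Z^3$ form a stationary $1$-dependent process with infinitely many infinite clusters.

\end{document}
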